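# Assisted tunneling between square barriers: a decay law valid at all times and the optimal waveform

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of a wave packet confined by two thick square barriers is studied in a uniform, time dependent electric field. The field is analytic in time and small on the scale of the barrier height. It need not be periodic, it may vary on the scale of the barrier traversal time, and it may raise the decay rate by an exponentially large factor. A formula for the survival probability is proved, with an error bound that is uniform for all times. The rate, including its prefactor, is given by one complex classical trajectory per barrier. Among all waveforms of given peak strength and bandwidth, the monochromatic wave at the band edge is shown to have the smallest tunneling exponent. The results are illustrated with a model of $\alpha$ decay.

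## I. Introduction

Tunneling has accounted for the lifetimes of $\alpha$ emitters since the work of Gamow and of Gurney and Condon [1]. How far an external field can shorten such a lifetime has been much disputed [2]. The lifetime is exponentially long, so an error that is harmless over one period of the field can accumulate and dominate the answer.

Kälbermann [3] treated a packet between square barriers in a uniform field of arbitrary time dependence. He obtained closed expressions for the survival probability, and found accelerated decay already at $0.1$ V/m. These expressions are not exact. They keep only the $\delta(k-k')$ part of the matrix element of $\partial_x$, whereas for a barrier potential $V$

$$(E'-E)\langle E|\partial_x|E'\rangle=\langle E|V'|E'\rangle .$$

The discarded part is the force exerted by the barriers, and its effect is not bounded in [3].

The usual alternative is the imaginary time method [4,5]. It was applied to quasistationary states by Castañeda Cortés et al. [6] and to $\alpha$ decay by Pálffy and Popruzhenko [2]. The closest result for a general waveform is that of Kohlfürst, Queisser and Schützhold [7]. They give the transmission amplitude of a rectangular barrier at energies far below its top, with an exponent linear in the field. These treatments provide no error bounds.

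Rigorous results cover other regimes. Floquet resonance theory [8] needs a periodic field. The adiabatic theorems of [9] hold for times short compared with the lifetime. Those of [10] reach the lifetime, but for potentials that change exponentially slowly, so that the rate is the instantaneous static width.

Here we prove a decay law for the model of [3] that holds at all times, for nonperiodic fields varying on the scale of the traversal time [11]. The exponent is the one predicted by the imaginary time method. To our knowledge, the new results are the proof of this law with its full prefactor and a uniform error bound, and the determination of the optimal waveform.

Section II presents the model and the method. Section III derives the survival probability and optimizes the waveform. The technical estimates are proved in Appendices A to C.

## II. Analytical method for a driven metastable state

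With $\hbar=m=1$, the Schrödinger equation is

$$i\partial_t\Psi=H(t)\Psi,\qquad H(t)=-\tfrac12\partial_x^2+V(x)-F(t)x,\tag{1}$$

where $V=\gamma>0$ for $x_0<|x|<d$ and $V=0$ elsewhere. The propagator for $V=0$ is explicit and $V$ is bounded, so the Dyson series defines a unitary propagator $U(t,t')$. We write $\|\cdot\|_d$ for the norm of $L^2(-d,d)$.

The levels of the well are the bound states of $H_{\rm in}=-\frac12\partial_x^2+\gamma\,\Theta(|x|-x_0)$. Their energies are $E_j=k_j^2/2$, with $0<k_1<\dots<k_J$, and we set $\kappa_j=\sqrt{2\gamma-k_j^2}$. The real normalized eigenfunctions are even or odd, and

$$\varphi_j(x)=b_je^{-\kappa_jx}\quad(x\ge x_0),\qquad b_j^2=\frac{k_j^2\kappa_j\,e^{2\kappa_jx_0}}{2\gamma(1+\kappa_jx_0)} .\tag{2}$$

We make two assumptions on the force.

**(H1)** $F$ is real on the real axis and holomorphic in the strip $|\mathrm{Im}\,t|<Md$. In that strip, for some number $\delta$,

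$$|F(t)|+e^{-\kappa_Jd/4}\le\delta,\qquad \epsilon\equiv\delta d\le\epsilon_0 .$$

**(H2)** $\left|\int_{t'}^tF(s)\,ds\right|\le k_1/2$ for all real $t,t'$.

The constant $M$ is chosen large, and then $\epsilon_0$ small. These two constants, the positive constants $C,c$, and those implied by $O(\cdot)$ depend only on $x_0$ and $\gamma$. None depends on $d$, $F$ or $t$.

Condition (H1) forces $d$ to be large. It allows a potential drop across the barrier that stays finite as $d\to\infty$. Condition (H2) prevents the field from turning an emitted particle around. Pulses, pulse trains, chirped and polychromatic waves, and band limited noise are all admitted within these bounds.

Fix a level and drop the index $j$. Its traversal time is $\tau=d/\kappa$. Consider a classical particle that leaves $x=0$ at a complex time $t_0$ with velocity $i\kappa$ and reaches $x=d$ at time $t$:

$$d=i\kappa(t-t_0)+\int_{t_0}^t(t-s)F(s)\,ds .\tag{3}$$

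Appendix A shows that there is a unique root $t_0=t+i\tau+O(\epsilon d)$. The velocity is $v(s)=i\kappa+\int_{t_0}^sF$. The momenta just inside and just outside the exit, and the action, are

$$p_d=v(t),\qquad q=\sqrt{2\gamma+p_d^2}=k+O(\epsilon),\qquad \theta_d=p_dd-\frac12\int_{t_0}^t(v^2+\kappa^2)\,ds .\tag{4}$$

Define

$$\Gamma^+(t)=b^2\,(\mathrm{Re}\,q)\left|\frac{2p_d}{p_d+q}\right|^2\frac{\kappa\,e^{-2\,\mathrm{Im}\,\theta_d}}{|i\kappa+(t-t_0)F(t_0)|} .\tag{5}$$

Let $\Gamma^-$ be the same expression with $F$ replaced by $-F$, and put $\Gamma=\Gamma^++\Gamma^-$. For $F=0$ this is the Gamow width

$$\Gamma^0=\frac{2k^3\kappa^3}{\gamma^2(1+\kappa x_0)}\,e^{-2\kappa(d-x_0)} .$$

In general $\theta_d=i\kappa d+O(\epsilon d)$, and therefore

$$\Gamma^+=\tfrac12\Gamma^0\,e^{2(\kappa d-\mathrm{Im}\,\theta_d)}\,(1+O(\epsilon)),\qquad \Gamma\ge c\,e^{-3\kappa d} .\tag{6}$$

A semiclassical wave function built on (3) solves (1) only up to powers of $1/d$. That is not enough over a lifetime. The method consists in improving it until the error is far smaller than $\Gamma$. Set

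$$N=\lceil16\kappa d\rceil,\qquad \nu=\min(k,\kappa),\qquad \ell=2+240/\nu,\qquad Y=\ell N .$$

Appendices A and B construct a function $w(x,t)$ on $|x|\le d+Y$, and a nonvanishing amplitude $a(t)$ with $a(0)=1$. With norms taken on that interval, they satisfy for all real $t$

$$(H-i\partial_t)(aw)=a\mathcal R,\qquad \|\mathcal R\|\le Ce^{-N},\tag{7}$$

$$\|w-\varphi\|\le C\delta,\qquad \pm\,\mathrm{Im}(\bar w\,\partial_xw)\big|_{x=\pm d}=\Gamma^\pm(t)\,(1+O(\delta)) .\tag{8}$$

We then truncate $w$, as is done for static Gamow functions [12]. The cutoff $\chi$ equals one on $[-d,d]$ and vanishes near $\pm(d+Y)$. It produces the additional error $a\,\Xi$, where $\Xi=-\frac12\chi''w-\chi'\partial_xw$. This term is not small compared with $\Gamma$, but it moves away from the barriers. Appendix C proves that, for a suitable $\chi$,

$$\|U(t,t')\,\Xi(t')\|_d\le C\sqrt d\,e^{-N/2}\qquad\text{for all }t\ge t' .\tag{9}$$

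## III. Survival probability and optimal waveform

Equations (7) to (9) determine the evolution inside the barriers.

**Theorem 1.** Assume (H1) and (H2). The following hold for every level $j$, uniformly in $t\ge0$.

(a) There are a state $\psi_j$, with $\|\psi_j\|_d=1$ and $\|\psi_j-\varphi_j\|\le C\delta$, and a function $\tilde\Gamma_j(t)=\Gamma_j(t)(1+O(\delta))$, such that

$$\|U(t,0)\psi_j\|_d^2=\exp\Big(-\int_0^t\tilde\Gamma_j\,ds\Big)+O(e^{-4\kappa_jd}) .$$

(b) $\|U(t,0)\varphi_j-a_j(t)\varphi_j\|_d\le C\delta$, and $|a_j(t)|^2=\exp(-\int_0^t\Gamma_j\,ds)+O(\delta)$.

(c) Let $\Psi_0$ be any normalized packet supported in $[-d,d]$, and let $c_j=\langle\varphi_j,\Psi_0\rangle$. The probability of finding the particle in the levels of the well is

$$\boxed{\;\sum_j|\langle\varphi_j,\Psi(t)\rangle|^2=\sum_j|c_j|^2\exp\Big(-\int_0^t\Gamma_j(s)\,ds\Big)+O(\delta).\;}\tag{10}$$

The error $\delta$ is at most $\epsilon_0/d$. The remainder in (a) is much smaller than $\delta\,\Gamma_j$, so (a) also resolves the variation of the rate within one cycle of the field.

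*Proof.* By (8), $\mathcal N(t)=\|w\|_d^2=1+O(\delta)$. The continuity equation for (7), integrated over $[-d,d]$, gives

$$\frac{d}{dt}\big(|a|^2\mathcal N\big)=-|a|^2\big[\Gamma(1+O(\delta))+O(e^{-N})\big]\equiv-\tilde\Gamma\,|a|^2\mathcal N .$$

By (6) and (H1), $e^{-N}\le C\delta\Gamma$. Hence $\tilde\Gamma=\Gamma(1+O(\delta))$ and

$$|a|^2\mathcal N=\mathcal N(0)\,e^{-\int_0^t\tilde\Gamma},\qquad \int_0^\infty|a|\,dt\le Ce^{3\kappa d} .\tag{11}$$

The function $a\chi w$ has fixed compact support and is $C^1$ in time with values in $H^2$. Duhamel's formula therefore applies:

$$a\chi w(t)-U(t,0)\chi w(0)=i\int_0^ta(t')\,U(t,t')\,(\chi\mathcal R+\Xi)(t')\,dt' .$$

Using (7), (9) and (11),

$$\|a\,w(t)-U(t,0)\chi w(0)\|_d\le C\sqrt d\,e^{3\kappa d-N/2}\le Ce^{-4\kappa d} .\tag{12}$$

This proves (a), with $\psi=\chi w(0)/\sqrt{\mathcal N(0)}$. Part (b) follows from (8), (11), (12) and unitarity, because $e^{-z(1+O(\delta))}=e^{-z}+O(\delta)$ uniformly in $z\ge0$.

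For (c), fix $t$. The reversed force $s\mapsto F(t-s)$ also satisfies (H1) and (H2). Let $U_r$ and $a_r$ be its propagator and amplitude. Time reversal gives $U(t,0)^*\varphi=\overline{U_r(t,0)\varphi}$. Applying (b) to $U_r$,

$$\langle\varphi,U(t,0)\Psi_0\rangle=a_r(t)\langle\varphi,\Psi_0\rangle+O(\delta)\|\Psi_0\| .$$

Taking for $\Psi_0$ the restriction of $\varphi$ to $[-d,d]$ and comparing with (b) shows that $a_r(t)=a(t)+O(\delta)$. Equation (10) follows. ∎

The nonescape probability used in [3] also follows from (b). If $\Psi_c=\Psi_0-\sum_jc_j\varphi_j$ is the part of the packet above the barrier, then

$$\int_{-x_0}^{x_0}|\Psi|^2dx=\int_{-x_0}^{x_0}\Big|\sum_jc_ja_j(t)\varphi_j\Big|^2dx+O(\delta+\|\Psi_c\|) .$$

We turn to the dependence on the waveform. Put $s=t+i\sigma$ and $t_0=t+iT_*$, so that $T_*=\tau+O(\epsilon d)$. Let $X(\sigma)$ solve $X''=-F(t+i\sigma)$ with $X(0)=d$ and $X(T)=0$. Its Euclidean action is

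$$\mathcal S(T)=\int_0^T\big(\tfrac12X'^2+\tfrac12\kappa^2-FX\big)\,d\sigma .$$

Writing $X$ with the Dirichlet Green function, and setting $F_u=F(t+iTu)$, we get

$$\mathcal S(T)=\frac{\kappa^2T}2+\frac{d^2}{2T}-Td\int_0^1(1-u)F_u\,du-\frac{T^3}2\int_0^1\!\!\int_0^1[\min(u,u')-uu']\,F_uF_{u'}\,du\,du' .\tag{13}$$

At $T=T_*$ the path is that of (3), and $X'(T_*)=-\kappa$. The endpoint formula $\mathcal S'(T)=\frac12[\kappa^2-X'(T)^2]$ and an integration by parts give

$$\mathcal S'(T_*)=0,\qquad \theta_d=i\mathcal S(T_*) .$$

The field terms in (13) are $O(\epsilon d)$ for $|T|\le3\tau$. Cauchy's estimate then gives

$$\mathcal S''(T)=\frac{\kappa^3}{d}\,(1+O(\epsilon))\qquad\text{for }T=\tau+O(\epsilon d).\tag{14}$$

In particular $\mathcal S(T_*)=\mathcal S(\tau)+O(\epsilon^2d)$. The last term of (13) is also $O(\epsilon^2d)$, so (6) yields

$$\Gamma(t)=\Gamma^0\cosh\Big(2\kappa\int_0^\tau(\tau-\sigma)\,\mathrm{Re}\,F(t+i\sigma)\,d\sigma\Big)\,e^{O(\epsilon+\epsilon^2d)} .\tag{15}$$

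This is the analogue for decay of the formula of [7], now with an error bound. It has small relative error when $\epsilon^2d\ll1$. The full expression (5) has no such restriction.

Now let $\mathcal B(F_0,\omega)$ be the class of real forces with $|F(t)|\le F_0$ and Fourier spectrum in $[-\omega,\omega]$. Such a function is entire, of exponential type at most $\omega$. By a theorem of Duffin and Schaeffer [13], it satisfies

$$|F(t+i\sigma)|\le F_0\cosh\omega\sigma\qquad(t,\sigma\ \text{real}).\tag{16}$$

Thus (H1) holds for the whole class if $\epsilon=d\,(F_0\cosh M\omega d+e^{-\kappa_Jd/4})\le\epsilon_0$.

For $F=F_0\cos\omega t$ at $t=0$, equation (3) for $T_*$ is invariant under complex conjugation. Its unique root $T_\omega$ is therefore real. With

$$\varkappa(\sigma)=\kappa-\frac{F_0}\omega(\sinh\omega T_\omega-\sinh\omega\sigma),$$

equations (3) and (4) become

$$\int_0^{T_\omega}\varkappa\,d\sigma=d,\qquad S_\omega\equiv\mathrm{Im}\,\theta_d=\varkappa(0)\,d+\frac12\int_0^{T_\omega}(\kappa^2-\varkappa^2)\,d\sigma .\tag{17}$$

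**Theorem 2.** Let $\epsilon\le\epsilon_0$ as above. Every $F\in\mathcal B(F_0,\omega)$ has $\mathrm{Im}\,\theta_d\ge S_\omega$ at all real times, and so

$$\Gamma(t)\le(1+C\epsilon)\,\Gamma_{\max},\qquad \Gamma_{\max}=\Gamma^0e^{2(\kappa d-S_\omega)} .\tag{18}$$

For $F=F_0\cos\omega t$, the average of $\Gamma$ over a period is at least $c\,(1+\epsilon d)^{-1/2}\,\Gamma_{\max}$.

*Proof.* Let $\mathcal S_\omega(T)$ be (13) with $F_u$ replaced by $F_0\cosh\omega Tu$, and let $T_1=\mathrm{Re}\,T_*$. Then

$$\mathrm{Re}\,\mathcal S(T_*)\ \ge\ \mathrm{Re}\,\mathcal S(T_1)\ \ge\ \mathcal S_\omega(T_1)\ \ge\ \mathcal S_\omega(T_\omega)=S_\omega .$$

For the first inequality, (14) shows that $\mathrm{Re}\,\mathcal S$ is concave on the vertical segment from $T_*$ to $T_1$, and it is stationary at $T_*$. The second follows from (16), because both kernels in (13) are nonnegative. For the third, (14) shows that $\mathcal S_\omega$ is convex on the real segment from $T_\omega$ to $T_1$, and it is stationary at $T_\omega$. The same argument applies to $-F$, and (6) gives (18).

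For the cosine, $\mathrm{Im}\,\theta_d$ attains its minimum $S_\omega$ at $t=0$. We have $|F|\le e\delta$ for $|\mathrm{Im}\,t|<Md+1/\omega$. The solution of (3) in Appendix A therefore shows that $\theta_d-i\kappa d$ is holomorphic and $O(\epsilon d)$ for $|\mathrm{Im}\,t|\le1/\omega$. By Cauchy's estimate, $\mathrm{Im}\,\theta_d\le S_\omega+C\epsilon d\,\omega^2t^2$ for real $t$. Integrating (6) over $|\omega t|\le(1+\epsilon d)^{-1/2}$ gives the lower bound. ∎

Since $S_\omega\le\mathcal S_\omega(\tau)$, the maximal enhancement satisfies

$$\Gamma_{\max}/\Gamma^0\ge e^{z},\qquad z=\frac{2\kappa F_0}{\omega^2}(\cosh\omega\tau-1) .\tag{19}$$

This is exponentially large in $d$ when $F_0$ and $\omega$ are of order $1/d$. By Theorem 2, pulse shaping within the band can improve on the mean rate of the monochromatic wave by at most a factor $C\sqrt{1+\epsilon d}$.

As an example, take the $\alpha$ decay parameters of [3]: $m=18.88\ \mathrm{fm}^{-1}$, $\gamma=0.11\ \mathrm{fm}^{-1}$, $x_0=12$ fm, $d=22$ fm, and $\omega=\pi\times10^{18}\ \mathrm{s}^{-1}$. With the mass restored, the lowest level has $\kappa\approx2.03\ \mathrm{fm}^{-1}$ and $\tau=md/\kappa\approx204$ fm. Then $\omega\tau\approx2\times10^{-3}$, and the argument of the hyperbolic cosine in (15) has amplitude $z\approx mF_0d^2/\kappa$.

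A field of $0.1$ V/m gives $F_0\approx10^{-24}\ \mathrm{fm}^{-2}$ and $z\approx5\times10^{-21}$. The acceleration reported in [3] is therefore absent from (15). Reaching $z=1$ takes about $2\times10^{19}$ V/m, comparable to the estimate of [2] for Coulomb barriers. We have not evaluated $M$, $\epsilon_0$ and $C$ numerically. These figures are values of the asymptotic formula, not certified bounds for that particular barrier.

To summarize, each level of the well decays at the rate $\Gamma^++\Gamma^-$ of (5), with a controlled error at all times. Equation (18) is the sharp limit on the exponent at given strength and bandwidth. The proof does not cover fields that bring the emitted particle back, or fields with singularities close to the real time axis. Its extension to Coulomb barriers in three dimensions is not attempted here.

## Appendix A: The trial function

Let $\Sigma_+$ be the closed square in the complex $x$ plane with diagonal $[d,d+Y]$. Its top corner is $z_+=d+(1+i)Y/2$. Put $\Sigma_-=-\Sigma_+$ and $z_-=-z_+$. We construct a trial function $W$ for $x\in[-d,d]\cup\Sigma_+\cup\Sigma_-$ and $|\mathrm{Im}\,t|\le Md/2$. Note that $d\le Y\le Cd$.

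*Trajectories.* Let $p_*$ be $i\kappa$ or $k$. Suppose that holomorphic boundary data $p_b(t)=p_*+O(\epsilon)$ and $A_b(t)=A_*+O(\epsilon)$ are given at $x=x_b$, with $A_*$ a nonzero constant. Consider

$$x-x_b=p_b(t_0)(t-t_0)+\int_{t_0}^t(t-s)F(s)\,ds .\tag{A1}$$

For $|t-t_0|\le8(d+Y)/|p_*|$, the right side is $p_*(t-t_0)+O(\epsilon d)$. If $|x-x_b|\le4(d+Y)$, Rouché's theorem gives exactly one root in that disc. It is simple, hence holomorphic in $(x,t)$, and

$$t_0=t-(x-x_b)/p_*+O(\epsilon d).$$

Define

$$p=p_b(t_0)+\int_{t_0}^tF\,ds,\qquad A=A_b(t_0)\,[-p_b(t_0)\,\partial_xt_0]^{1/2} .$$

These functions take the prescribed values at $x_b$. Differentiating (A1) gives $(\partial_t+p\,\partial_x)t_0=0$. This identity and its $x$ derivative imply

$$p_t+pp_x=F,\qquad (A^2)_t+(pA^2)_x=0 .\tag{A2}$$

By Cauchy's estimate, on $|x-x_b|\le2(d+Y)$ the functions $p-p_*$ and $A-A_*$ are $O(\epsilon)$. Their first derivatives are $O(\delta)$, and their second derivatives are $O(\delta/d)$. Each of the finitely many steps in this appendix narrows the time strip by $O(d)$. For large $M$ the strip $|\mathrm{Im}\,t|\le Md/2$ remains, and no constant depends on $M$.

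*The barrier.* Take $x_b=0$, $p_b=i\kappa$, $A_b=1$, and $\theta=\int_0^xp\,dx'$. Then

$$\theta_t+\tfrac12p^2+\gamma-E-Fx=0,\qquad A^2=\frac{i\kappa}{i\kappa+(t-t_0)F(t_0)} .\tag{A3}$$

Along a trajectory $X(s)$ we have $d\theta/ds=\frac12(v^2-\kappa^2)+FX$. Integrating the last term by parts gives $\theta(d,t)=\theta_d$, as defined in (4).

The reflection at the exit is included through the factor

$$f=1+R\,e^{-2ip_d(x-d)},\qquad R=\frac{p_d-q}{p_d+q} .$$

For $F=0$ we have $|R|=1$ and $R\ne-1$, so $|f|\ge c$ for real $x\le d$. The field changes $f$ by $O(\epsilon)$ uniformly there, so this bound persists. At the exit, $ip_d+f_x/f=iq$.

*The exterior.* Take $x_b=d$, $p_b=q$ and $A_b=(1+R)A(d,t)$. Call the resulting functions $p^o$ and $A^o$, and set $\theta^o=\theta_d+\int_d^xp^o\,dx'$. Since $q^2=2\gamma+p_d^2$, the first equation of (A3) holds for $\theta^o$ with $\gamma$ omitted.

*Matching.* Define

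$$W=\begin{cases}\varphi(x),&|x|\le x_0,\\ b\,A\,e^{i\theta}f\,e^{\eta},&x_0\le x\le d,\\ b\,A^o\,e^{i\theta^o},&x\in\Sigma_+ .\end{cases}\tag{A4}$$

On the left put $W(x;F)=\pm W(-x;-F)$, according to the parity of $\varphi$.

In the barrier, $\theta=i\kappa x+O(\delta x^2)$ and $A=1+O(\delta x)$. For $\eta=0$, the jumps of $\log W$ and $W_x/W$ at $x_0$ are thus $O(\delta)$. At $d$ the function $W$ is continuous, and $W_x/W$ jumps by $A^o_x/A^o-A_x/A=O(\delta)$.

We cancel these three jumps by taking for $\eta$ a combination of three fixed smooth profiles, supported within unit distance of $x_0$ or $d$. Their coefficients are holomorphic in $t$ and $O(\delta)$. Then $W$ is $C^1$ and piecewise smooth on the real axis, and it has no zeros outside the well. Comparison with (5) gives

$$|W(d,t)|^2\,\mathrm{Re}\,q=\Gamma^+,\qquad (W_x/W)(d,t)=iq+O(\delta).\tag{A5}$$

*The residual.* Write $(H-E-i\partial_t)W=QW$. In the well $Q=-Fx$. In $\Sigma_+$, equations (A2) and (A3) give $Q=-A^o_{xx}/2A^o$. In the barrier, with $\tilde f=fe^\eta$, they give

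$$Q=-\frac{A_{xx}}{2A}-\frac1{\tilde f}\Big[\tfrac12\tilde f_{xx}+\Big(ip+\frac{A_x}A\Big)\tilde f_x+i\tilde f_t\Big].$$

The terms containing derivatives of $\eta$ are $O(\delta)$ and are confined to the edges. For the others, $\frac12f_{xx}+ip_df_x=0$ and $p-p_d=O(\delta|x-d|)$. What is left of the bracket is bounded by $C\delta(1+|x-d|)e^{-3\kappa|x-d|/2}$. Hence

$$|Q|\le C\delta\big(d^{-1}+e^{-\kappa|x|}+e^{-\kappa(d-|x|)}\big)\ \text{ on }[-d,d],\qquad |Q|\le C\delta/d\ \text{ on }\Sigma_\pm .\tag{A6}$$

*Size and decay.* In the barrier, $|e^{i\theta}-e^{-\kappa x}|\le C\delta x^2e^{-(\kappa-C\epsilon)x}$. The reflected wave is at most $Ce^{-(\kappa-C\epsilon)d}\le C\delta e^{-\kappa x/2}$. The $x$ derivatives are estimated in the same way, and the $t$ derivative by Cauchy's estimate. For $n\le2$ we obtain

$$|\partial_x^n(W-\varphi)|+d\,|\partial_tW|\le C\delta\,e^{-\kappa|x|/2}\quad\text{on }[-d,d].\tag{A7}$$

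Since $\theta^o=i\kappa d+k(x-d)+O(\epsilon d)$, we also have

$$|e^{-ik(x-d)}W|\le Ce^{-\kappa d/2}\quad\text{on }\Sigma_+ .\tag{A8}$$

Join a point $x\in[x_0,d]$ to $z_+$ by going along the real axis to $d$ and then straight. Join a point $x\in\Sigma_+$ to $z_+$ by a straight segment. Inside $\Sigma_+$ the direction of these paths has argument between $\pi/4$ and $3\pi/4$. The imaginary part of the phase therefore grows at a rate at least $\nu/2$ along the whole path. For a point $x'$ at arclength $s$ from $x$,

$$|W(x')/W(x)|^2\le Ce^{-\nu s} .\tag{A9}$$

The mirror images of (A5), (A8) and (A9) hold on the left.

## Appendix B: Corrections to the trial function

We correct $W$ by a series cut off at order $N$, as in exponentially accurate adiabatic theory [14]. Each order is solved by quadratures, in the manner of Dalgarno and Lewis [15]. Outside the well the corrections are measured relative to $W$ itself. This is what preserves the exponentially small flux.

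Let $Z=1$ in the well and $Z=W$ elsewhere. Then

$$H-E-i\partial_t=\mathcal L+Q-iZ\partial_tZ^{-1},\qquad \mathcal L=H-E-iZ_t/Z-Q .$$

The operator $\mathcal L$ contains no time derivative, and $\mathcal LW=0$.

*The equation at fixed time.* Given $h$, holomorphic inside $\Sigma_\pm$, we solve

$$\mathcal L(Zg)=Zh+\lambda W\tag{B1}$$

for a number $\lambda$ and a function $g$ such that $u=Zg$ is $C^1$. Let $\mathcal C$ be the polygon through $z_-,-d,d,z_+$. By (A7) and (A9), $\int_{\mathcal C}W^2dx=1+O(\delta)$. Set

$$\lambda=-\frac{\int_{\mathcal C}WZh\,dx}{\int_{\mathcal C}W^2dx},\qquad I(x)=2\int_x^{z_+}W(Zh+\lambda W)\,dx' .$$

By the choice of $\lambda$, the endpoint $z_+$ may be replaced by $z_-$.

In the well, solve (B1) with $u(x_0)=0$ and $u'(x_0)=I(x_0)/\varphi(x_0)$. Then $Wu'-W'u=I$ there. Outside the well set $g'=I/W^2$, with the integration constants that make $u$ continuous. This solves (B1), because $\mathcal L(Wg)=-(W^2g')'/2W$. The derivative $u'$ is continuous because the Wronskian $I$ is. The construction preserves holomorphy in $t$, and in $x$ inside $\Sigma_\pm$.

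Define the weight $\rho=Y+|x|$ on $[-d,d]$, and $\rho=Y+d+|x\mp d|$ on $\Sigma_\pm$. For $0\le n\le N$, along the paths of (A9),

$$\rho(x')^n\le\rho(x)^ne^{ns/Y}\le\rho(x)^ne^{\nu s/2} .$$

Suppose $|h|\le\rho^n$. Then (A9) gives $|\lambda|\le CY^n$, and $|I/W^2|\le C\rho^n$ outside the well. In the well, $|g|+|g'|\le CY^n$. Integrating $g'$ outward and using $Y\ge n+1$, we obtain

$$|\lambda|\le C_2Y^n,\qquad |g'|\le C_2\,\rho^n,\qquad |g|\le C_2\,\frac{\rho^{n+1}}{n+1},\tag{B2}$$

with $C_2$ independent of $n$ and $M$.

*The series.* Put $g_0=W/Z$, which does not depend on $t$. For $1\le n\le N$, let $(g_n,\lambda_n)$ solve (B1) with

$$h_n=(i\partial_t-Q)g_{n-1}+\sum_{l=1}^{n-1}\lambda_lg_{n-l} .\tag{B3}$$

The first order needs a sharper estimate than (B2). Here $\lambda_1=\int_{\mathcal C}QW^2/\int_{\mathcal C}W^2$. With $\zeta=W-\varphi$,

$$\int_{-d}^dQW^2=\int_{-d}^d(\varphi+\zeta)(H_{\rm in}-E)\zeta-F\int_{-d}^dx(2\varphi\zeta+\zeta^2)-i\int_{-d}^dWW_t ,$$

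since $\int x\varphi^2$ vanishes by parity. The term $\int\varphi(H_{\rm in}-E)\zeta$ reduces to boundary terms of size $O(\delta e^{-\kappa d})$. By (A7), the other terms are $O(\delta^2+\delta/d)$. The legs of $\mathcal C$ in $\Sigma_\pm$ contribute $O(\delta/d)$. Hence $\lambda_1=O(\delta/d)$.

Now (A6) and (A9) give

$$|g_1'|\le C\delta\big(d^{-1}+e^{-\nu|x|/2}+e^{-\nu(d-|x|)/2}\big)$$

in the barriers, and $|g_1'|\le C\delta/d$ in $\Sigma_\pm$. In the well, $g_1$ and $g_1'$ are $O(\delta)$. Integrating, we find that $|g_1|$, $|g_1'|$ and $|\lambda_1|$ are at most $C_1\delta$ everywhere, with $C_1$ independent of $M$.

Let $D=Md/2-|\mathrm{Im}\,t|$ and $B=5C_2$. We claim that for $1\le n\le N$

$$|g_n|,\ |g_n'|,\ |\lambda_n|\ \le\ K_n\equiv C_1\delta\,(B\rho/D)^{n-1} .\tag{B4}$$

Assume this up to order $n<N$. Cauchy's estimate on a circle of radius $D/n$ gives $|\partial_tg_n|\le e\,nK_n/D$; for $n=1$ use the radius $D/2$. If $\epsilon_0$ is small compared with $1/M$, then $|Q|\le1/D$ and $C_1\delta\le1/D$. Each of the $n$ products in $h_{n+1}$ is then at most $K_n/D$. Thus

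$$|h_{n+1}|\le(en+1+n)K_n/D\le5nK_n/D .$$

Apply (B2) with exponent $n-1$. The factor $n$ cancels in the bound for $g_{n+1}$. In the other two bounds it is absorbed by $n\le\rho$. This proves (B4) at order $n+1$.

Choose $M$ so large that $B\rho/D\le1/e$ for real $t$. This is possible since $\rho\le d+2Y\le Cd$. Define

$$w=Z\sum_{n=0}^Ng_n,\qquad a(t)=\exp\Big(-iEt-i\int_0^t\sum_{n=1}^N\lambda_n\,ds\Big).$$

Summing (B1) over $n$ gives $(H-i\partial_t)(aw)=a\mathcal R$, with

$$\mathcal R=Z\Big[(Q-i\partial_t)g_N-\sum_{\substack{1\le l,n\le N\\ l+n>N}}\lambda_lg_n\Big].$$

By (B4) and $N\delta\le C$, we have $|\mathcal R|\le Ce^{-N}|Z|$. Together with (A7) and (A8), this proves (7).

By (B4) again, $w=\varphi+O(\delta)$ in the well. Outside it, $w=W(1+O(\delta))$ and $w_x/w=W_x/W+O(\delta)$. Equations (A5), (A7) and (A8) then give (8).

## Appendix C: The emitted wave

We use a standard cutoff with many controlled derivatives [16]. Let $\chi$ be the indicator of $|x|\le d+Y/2$, convolved with $N+3$ centered, normalized boxes of width $Y/[3(N+3)]$. Then $\chi\in C^{N+2}$, its derivative is supported in $Y/3\le|x|-d\le2Y/3$, and

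$$|\chi^{(n)}|\le[6(N+3)/Y]^n\le(12/\ell)^n\qquad(n\le N+2).$$

By symmetry it suffices to treat the part $\Xi_+$ of $\Xi(t')$ in $x>d$. Put $y=x-d$.

*Momentum content.* The support of $\Xi_+$ lies at distance more than $Y/5$ from the boundary of $\Sigma_+$. By (A8) and Cauchy's estimate, on this support

$$|\partial_y^n(e^{-iky}w)|\le Ce^{-\kappa d/2}\,n!\,(5/Y)^n\le Ce^{-\kappa d/2}(10/\ell)^n\qquad(n\le N+1).$$

Leibniz's rule gives

$$|\partial_y^n(e^{-iky}\Xi_+)|\le Ce^{-\kappa d/2}(22/\ell)^n\qquad(n\le N).\tag{C1}$$

Let $\hat\Xi(p)=\int_0^\infty\Xi_+e^{-ipy}dy$. We integrate by parts $N$ times and use $\ell k\ge240>88e$. This gives

$$|\hat\Xi(p)|\le Ce^{-N}\Big(\frac{k}{4|p-k|}\Big)^N\qquad(\mathrm{Im}\,p\le0).\tag{C2}$$

Let $\vartheta(p)$ be a fixed smooth nondecreasing function, equal to $0$ for $p\le5k/8$ and to $1$ for $p\ge3k/4$. Let $\Xi_{\rm out}$ have Fourier transform $\vartheta\hat\Xi$. By (C2),

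$$\|\Xi_+-\Xi_{\rm out}\|\le Ce^{-N}.\tag{C3}$$

*Motion without the barriers.* Let $U_0$ be the propagator of (1) with $V=0$. Put $T=t-t'\ge0$ and $\xi=\int_{t'}^tds\int_{t'}^sF$. By (H2), $|\xi|\le kT/2$. The plane wave solutions in a uniform field give

$$|U_0(t,t')\Xi_{\rm out}|=\frac1{2\pi}\Big|\int\vartheta\,\hat\Xi\,e^{i\phi}\,dp\Big|,\qquad \phi(p)=p(y-\xi)-\tfrac12p^2T .\tag{C4}$$

We bound this in two ways for $y\le0$.

First, in the quadrant $\mathrm{Re}\,p\ge5k/8$, $\mathrm{Im}\,p\le0$,

$$\mathrm{Im}\,\phi=|\mathrm{Im}\,p|\,(T\,\mathrm{Re}\,p+\xi-y)\ge0 .$$

Write $\vartheta(p)=\int\vartheta'(p_1)\,\Theta(p-p_1)\,dp_1$. For each $p_1\in[5k/8,3k/4]$, rotate the ray $[p_1,\infty)$ to the ray from $p_1$ to $p_1-i\infty$, as (C2) permits. On the new ray $|p-k|\ge k/4$. Hence (C4) is at most $Ce^{-N}$.

Second, on the support of $\vartheta$ we have $|\phi'|\ge kT/8$ and $\phi''=-T$. Two integrations by parts bound (C4) by

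$$CT^{-2}\int\big(|\hat\Xi|+|\hat\Xi'|+|\hat\Xi''|\big)\,dp\le CT^{-2} .$$

The last step holds because, by (C1), the functions $\Xi_+$, $y\Xi_+$ and $y^2\Xi_+$ have $H^1$ norm at most $C$.

Combining the two bounds,

$$\|U_0(t,t')\Xi_{\rm out}\|_d\le C\sqrt d\,\min(e^{-N},T^{-2}).\tag{C5}$$

*Motion with the barriers.* Since $V$ is supported in $[-d,d]$, Duhamel's formula and (C5) give

$$\|(U-U_0)(t,t')\,\Xi_{\rm out}\|\le C\gamma\sqrt d\int_0^\infty\min(e^{-N},T^{-2})\,dT\le C\sqrt d\,e^{-N/2} .$$

Together with (C3), (C5) and the unitarity of $U$, this proves (9).
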